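\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lmm}[prop]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lab}{\mathcal{L}}

\title[The sharp gap for scl across JSJ tori]{The sharp spectral gap for scl across the JSJ decomposition of a $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

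\begin{document}

\begin{abstract}
We determine the optimal uniform lower bound for the stable commutator length of elements of a $3$-manifold group that cannot be conjugated into a JSJ piece.
Chen and Heuer obtained the bound $\frac1{48}$; we show that the best constant is $\frac1{14}$, and that it is attained in a union of two trefoil exteriors.
The proof is a Gauss--Bonnet argument on admissible surfaces, in which the regions of small curvature are classified using the base orbifolds of the Seifert pieces.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{stable commutator length} of an element $g$ of $G=\pi_1X$ records how efficiently surfaces in $X$ can bound powers of $g$:
\[
\scl(g)=\inf_\Sigma\frac{-\chi^-(\Sigma)}{2n(\Sigma)},
\]
where $\Sigma$ runs over the oriented surfaces in $X$ whose boundary wraps $n(\Sigma)$ times around $g$ (see \S\ref{sec:scl}).

In many groups, $\scl$ has a \emph{spectral gap}: its positive values are bounded away from zero.
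The size of the gap is known exactly in a few families.
It is $\frac12$ for non-abelian free groups by Duncan and Howie \cite{DH}, and for non-abelian right-angled Artin groups by Heuer \cite{Heuer}.
For elements of free products that are not conjugate into a factor, the optimal constant is $\frac1{12}$, by Clay, Forester and Louwsma \cite{CFL}.

Chen and Heuer \cite{CH} proved that the fundamental group of every closed orientable $3$-manifold has a spectral gap.
This gap has to depend on the manifold, because of elements lying inside the geometric pieces.
Outside the pieces, they found a universal bound.

\begin{thm}[Chen--Heuer {\cite[\S8]{CH}}]\label{thm:ch}
Let $M$ be a closed, orientable, prime, non-geometric $3$-manifold.
If $g\in\pi_1M$ acts hyperbolically on the JSJ tree, then $\scl(g)=0$ or $\scl(g)\geq\frac1{48}$.
\end{thm}

The purpose of this paper is to find the optimal constant in Theorem \ref{thm:ch}.
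We exclude manifolds that are finitely covered by torus bundles over the circle: their groups are virtually solvable, so $\scl$ only takes the values $0$ and $\infty$.

\begin{mthm}\label{thm:main}
Let $M$ be a compact, connected, orientable, irreducible $3$-manifold with empty or toroidal boundary, not finitely covered by a torus bundle over the circle.
If $g\in\pi_1M$ is not conjugate into the fundamental group of a JSJ piece, then
\[
\scl(g)\geq\frac1{14}.
\]
Equality holds for an element of a closed graph manifold made of two trefoil exteriors.
\end{mthm}

The theorem locates all small values of $\scl$ in closed orientable $3$-manifolds.
A prime manifold without JSJ tori is regarded as its own JSJ piece.

\begin{mcor}\label{cor:main}
Let $M$ be a closed, connected, orientable $3$-manifold.
Every $g\in\pi_1M$ with $0<\scl(g)<\frac1{14}$ is conjugate into a JSJ piece of a prime summand of $M$.
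This fails if $\frac1{14}$ is replaced by any larger number.
\end{mcor}

Theorem \ref{thm:main} also constrains equations.
For $g$ as in the theorem, if $g^n$ is a product of $k\geq1$ commutators, then $n\leq7(2k-1)$.
If a product of $k$ conjugates of positive powers $g^{n_1},\dots,g^{n_k}$ is trivial, then $\sum n_i\leq7(k-2)$.
Our extremal example is a relation of the second kind, with exponents $2,3,2$.
For the complementary problem of elements inside Seifert pieces, see the recent work of Chen and Heuer on $2$-orbifolds \cite{CH2}.

We cut an admissible surface along the preimage of the JSJ surfaces and estimate the curvature of each region.
This method goes back to Duncan and Howie \cite{DH} and was developed for graphs of groups in \cite{CH}.
Our bookkeeping is the combinatorial Gauss--Bonnet formula \cite{Wise}, applied to regions that need not be discs, as in \cite{Marchand}.
Flat regions assemble into strips along which the axis of $g$ runs against a translate of itself.
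As in \cite{CFL}, a bound on such overlaps gives a bound on $\scl$.

This alone does not reach $\frac1{14}$.
The further observation is that a triangular region cannot meet three long strips of the same kind without producing torsion in $\pi_1M$.
This suffices unless $g$ crosses the decomposition exactly once, through a one-sided Klein bottle.
In that case individual regions can violate the required inequality, and we redistribute curvature using the arithmetic of $\PSL_2(\Z)$.

\subsection*{Outline of the paper}
We fix our conventions on $\scl$ in \S\ref{sec:scl}, and study the action on the JSJ tree in \S\ref{sec:jsj}.
In \S\ref{sec:surf} we decompose admissible surfaces and describe their small regions.
The lower bound is proved in \S\ref{sec:curv}.
In \S\ref{sec:sharp} we give the extremal example and deduce Corollary \ref{cor:main}.

\section{Stable commutator length}\label{sec:scl}

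Let $X$ be a connected space, and let $\gamma:S^1\to X$ represent an element $g\in\pi_1X$ of infinite order.

\begin{defi}
An \emph{admissible surface} of degree $n\geq1$ is a map $f:\Sigma\to X$ from a compact oriented surface without closed components, such that $f|_{\partial\Sigma}$ is the composition of $\gamma$ with an orientation-preserving covering $\partial\Sigma\to S^1$ of total degree $n$.
\end{defi}

Such a surface has no disc or sphere component, so its reduced Euler characteristic $\chi^-(\Sigma)$ equals $\chi(\Sigma)$.
Requiring every boundary component to wind positively does not change the infimum defining $\scl$:

\begin{prop}[{\cite[Propositions 2.10 and 2.13]{Cal}}]\label{prop:scl}
We have $\scl(g)=\inf-\chi(\Sigma)/2n$, where the infimum is over all admissible surfaces $\Sigma$ and $n$ is the degree of $\Sigma$.
The infimum of the empty set is $\infty$.
\end{prop}

\section{The JSJ tree}\label{sec:jsj}

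Until the end of \S\ref{sec:curv}, $M$ and $g$ are as in Theorem \ref{thm:main}, and $G=\pi_1M$.
Since $g$ exists, $M$ has at least one JSJ torus.

\subsection{Vertex and edge stabilisers}

We use the standard description of the JSJ decomposition, for which we refer to \cite[Chapters 1 and 2]{AFW}.
The manifold $M$ is aspherical, so $G$ is torsion-free.
Each piece is hyperbolic, or Seifert fibred over a hyperbolic orbifold, or a twisted $I$-bundle over the Klein bottle.
No two pieces of the last kind are adjacent.

Let $\F\subset M$ be the union of the JSJ tori, with each torus that bounds a twisted $I$-bundle replaced by the core Klein bottle of that bundle.
The preimage of $\F$ in the universal cover $\widetilde M$ is a union of disjoint planes.
We denote the dual tree by $\T$.
The group $G$ acts on $\T$, possibly inverting edges.
Write $G_v$ for the stabiliser of a vertex $v$, and $G_e\cong\Z^2$ for the \emph{pointwise} stabiliser of an edge $e$.
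Let $F_v\cong\Z$ be the fibre subgroup of $G_v$ if $v$ is a Seifert vertex, and let $F_v=1$ if $v$ is hyperbolic.
The action has the following properties.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $e\neq e'$ are edges at $v$, then $G_e\cap G_{e'}=F_v$.
\item\label{T2} If $v$ and $v'$ are adjacent, then $F_v\cap F_{v'}=1$.
\item\label{T3} If $v$ is a Seifert vertex, then $G_v/F_v$ is a discrete group of isometries of $\mathbb H^2$ containing no reflection.
The edges at $v$ are equivariantly identified with distinct points of $\partial\mathbb H^2$.
The stabiliser of the point $e$ is $G_e/F_v$, and it is generated by a parabolic isometry.
\item\label{T4} If an edge $e$ is inverted by some element, then its setwise stabiliser is $\langle\xi,\zeta\mid\xi\zeta\xi^{-1}=\zeta^{-1}\rangle$, with $G_e=\langle\xi^2,\zeta\rangle$.
\end{enumerate}

Property \ref{T2} expresses the minimality of the JSJ decomposition.
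For an inverted edge, note that if $F_v\cap F_{v'}\neq1$, then $\xi$ would normalise $F_v$.
This forces $F_v=\langle\xi^2\rangle$ or $\langle\zeta\rangle$, and in both cases the fibration would extend over the twisted $I$-bundle.

By \ref{T1} and \ref{T2}, \emph{no non-trivial element fixes a segment of three edges pointwise}.

\subsection{Reversed segments of the axis}

The element $g$ fixes no point of $\T$, so it translates along an axis $A$ by some distance $L\geq1$.
We number the vertices of the axis as $A(i)$, $i\in\Z$, so that $gA(i)=A(i+L)$.

\begin{lmm}\label{lmm:overlap}
Let $h\in G$ and $c,p,\ell\in\Z$, with $\ell\geq1$, satisfy $hA(i)=A(c-i)$ for $p\leq i\leq p+\ell$.
Then
\[
\ell\leq2+\lfloor L/2\rfloor.
\]
If $L=2$ and $c$ is odd, then $\ell\leq2$.
\end{lmm}

\begin{proof}
Replacing $h$ by $g^mh$ adds $mL$ to $c$.
We may therefore assume that $d\coloneqq|c-2p-\ell|$ is at most $\lfloor L/2\rfloor$.
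The intervals $I=[p,p+\ell]$ and $c-I$ differ by a shift of size $d$, and $h^2$ fixes $A(i)$ whenever $i$ lies in both.
As $h\neq1$ and $G$ is torsion-free, we have $h^2\neq1$.
Hence $\ell-d\leq2$, which gives the first assertion.
If $L=2$, $c$ is odd and $\ell=3$, then $d$ is even, so $d=0$, a contradiction.
\end{proof}

\subsection{Labels}\label{subsec:labels}

Let $v=A(0)$, and let $e_\pm$ be the edge from $v$ to $A(\pm1)$.
A \emph{label} is an element of the set
\[
\Lab\coloneqq\{t\in G_v\mid te_-=e_+\}.
\]
No label is trivial.
We say that $A$ is \emph{reversible at $v$} if some $s\in G_v$ exchanges $e_-$ and $e_+$.

Suppose that this is the case.
Then $s^2$ is a non-trivial element of $G_{e_-}\cap G_{e_+}=F_v$, so $v$ is a Seifert vertex.
By \ref{T3}, $s$ acts on $\mathbb H^2$ as a half-turn.
Choose upper half-plane coordinates in which $e_+=\infty$, $e_-=0$, and $s$ acts as $z\mapsto-1/z$.
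An element $w\in G_{e_+}$ acts as $z\mapsto z+\tau(w)$, where $\tau:G_{e_+}\to\mathbb R$ is a homomorphism with kernel $F_v$ and image $r\Z$ for some $r>0$.
Since $\Lab=G_{e_+}s$, each label $t$ acts by a matrix
\[
N(a)\coloneqq\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad a\in r\Z.
\]
We call $a=a(t)$ the \emph{entry} of $t$.
It satisfies $a(wt)=\tau(w)+a(t)$ for $w\in G_{e_+}$, and it vanishes if and only if $te_+=e_-$.

\begin{lmm}\label{lmm:rigid}
Assume that $A$ is reversible at $v$.
If two labels $t,t'$ have the same entry and satisfy $tA(-2)=t'A(-2)$, then $t=t'$.
\end{lmm}

\begin{proof}
The element $t^{-1}t'$ lies in $F_v$, so it fixes $A(-1)$, $A(0)$ and $A(1)$.
It also fixes $A(-2)$, hence a segment of three edges.
\end{proof}

Call a cyclic sequence of real numbers $(a_1,\dots,a_k)$ \emph{closed} if $N(a_1)\cdots N(a_k)=\pm I$.
Such sequences are familiar from the frieze patterns of Conway and Coxeter \cite{CC}.
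We need the following elementary facts.

\begin{lmm}\label{lmm:closed}
Let $(a_1,\dots,a_k)$ be closed, with $k\geq2$.
Up to cyclic permutation, and with $\varepsilon\in\{\pm1\}$:
\begin{enumerate}[label=(\roman*)]
\item If $k=2$, the sequence is $(0,0)$. If $k=3$, it is $(\varepsilon,\varepsilon,\varepsilon)$.
\item If $k=4$, it is $(p,q,p,q)$ with $pq=2$, or $(p,0,-p,0)$.
\item If the $a_i$ are integers, then at least two of them satisfy $|a_i|\leq1$.
\item If the $a_i$ are integers and $k=5$, the sequence is $\varepsilon\cdot(1,2,2,1,3)$ or $(p,0,\varepsilon-p,\varepsilon,\varepsilon)$.
\end{enumerate}
\end{lmm}

\begin{proof}
Parts (i) and (ii) follow by comparing coefficients, using
\[
N(p)N(q)=\begin{pmatrix}pq-1&-p\\q&-1\end{pmatrix},\qquad
N(p)^{-1}=\begin{pmatrix}0&1\\-1&p\end{pmatrix}.
\]

For (iii), suppose that $|a_j|\geq2$ for all $j\geq2$.
Let $K_j$ be the upper left coefficient of $N(a_2)\cdots N(a_j)$, with $K_0=0$ and $K_1=1$.
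Then $K_j=a_jK_{j-1}-K_{j-2}$, so $|K_j|$ increases strictly.
But $K_k=0$, because the product is $\pm N(a_1)^{-1}$.

For (iv), we use the identities
\[
N(p)N(0)N(q)=-N(p+q),\qquad N(p)N(\varepsilon)N(q)=\varepsilon N(p-\varepsilon)N(q-\varepsilon).
\]
If some term is zero, the first identity and (i) give the second form.
Otherwise, by (iii), the sequence is $(p,\varepsilon,q,p',q')$, and $(p-\varepsilon,q-\varepsilon,p',q')$ is closed.
The latter has two adjacent non-zero terms, so it is $\delta\cdot(1,2,1,2)$ or $\delta\cdot(2,1,2,1)$ with $\delta=\pm1$.
Since $p,q\neq0$, we have $\delta=\varepsilon$, which gives the first form.
\end{proof}

\section{Decomposing admissible surfaces}\label{sec:surf}

\subsection{Regions and their curvature}

Represent $g$ by a loop $\gamma$ that meets $\F$ transversely in $L$ points.
It has a lift $\widetilde\gamma$ that crosses the planes dual to the edges of $A$ once each, in order.
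Let $\widetilde\gamma_i$ be the part of $\widetilde\gamma$ in the complementary component $A(i)$, so that $g\widetilde\gamma_i=\widetilde\gamma_{i+L}$.

Let $f:\Sigma\to M$ be an admissible surface of degree $n$.
After a homotopy relative to the boundary, $f$ is transverse to $\F$.
Then $f^{-1}(\F)$ consists of $Ln/2$ proper \emph{arcs} and some circles, which we ignore.
Cutting $\Sigma$ along the arcs yields the \emph{regions}.

The boundary of a region $R$ alternates between \emph{corners}, which lie in $\partial\Sigma$, and \emph{sides}, which are copies of arcs.
Each arc thus gives two \emph{opposite} sides.
A corner has a \emph{type} $i\in\{0,\dots,L-1\}$, and each of its lifts is $h\widetilde\gamma_i$ for a unique $h\in G$.

Let $k(R)\geq1$ be the number of sides of $R$.
Give $R$ a right angle at both ends of every side.
Its \emph{curvature}, measured in full turns, is then
\[
\kappa(R)\coloneqq\chi(R)-\frac{k(R)}2.
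\]
Since each arc contributes two sides, we have the Gauss--Bonnet formula
\[
\sum_R\kappa(R)=\chi(\Sigma).
\]

No region is a disc with one side, since the two ends of $\widetilde\gamma_i$ lie on different planes.
A disc with two sides is a \emph{bigon}, and has zero curvature.
Every other region is a \emph{junction}.
We reserve the words triangle, quadrilateral, and so on, for discs.

\subsection{Strips}

A \emph{strip} of length $\ell$ is a maximal sequence of $\ell$ arcs in which consecutive arcs are joined by a bigon.
A strip lifts to $\widetilde M$.
There, the two portions of $\partial\Sigma$ along it lie on translates of $\widetilde\gamma$ that cross the same $\ell$ planes in opposite directions, since $\Sigma$ is oriented.
Lemma \ref{lmm:overlap} therefore gives
\begin{equation}\label{eq:strip}
\ell\leq2+\lfloor L/2\rfloor.
\end{equation}
For the same reason, a sequence of bigons cannot close up into a cycle.
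Hence each strip has two ends, and the ends of strips are exactly the sides of junctions.

If such a side joins corners of types $i$ and $j$, then the constant $c$ of Lemma \ref{lmm:overlap} is congruent to $i+j$ modulo $L$.
So if $L=2$ and $i\neq j$, the strip has length at most $2$.

For a junction $J$, let $\lambda(J)$ be the sum, over the sides of $J$, of the lengths of the corresponding strips.
We obtain
\begin{equation}\label{eq:sums}
\sum_J\lambda(J)=Ln,\qquad\sum_J\kappa(J)=\chi(\Sigma).
\end{equation}
A side of a junction is \emph{long} if its strip has length at least $2$, that is, if the opposite side belongs to a bigon.

\subsection{Small junctions}

Consider a side of any region that runs from a corner of type $0$ to another corner of type $0$.
Lift it so that the first corner becomes $\widetilde\gamma_0$.
The second then becomes $t\widetilde\gamma_0$ for some $t\in\Lab$, which we call the label of the side.
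If the side is the end of a strip of length $\ell$, then
\begin{equation}\label{eq:label-strip}
tA(-i)=A(i)\qquad\text{for }0\leq i\leq\ell.
\end{equation}

If all the corners of a disc region have type $0$, then its boundary lifts to a loop, so its labels satisfy
\[
t_1\cdots t_k=1.
\]
For a bigon, this says that both $t_1$ and $t_1^{-1}$ map $e_-$ to $e_+$, so $A$ is reversible at $v$.
Whenever $A$ is reversible at $v$, the entries of such a disc form a closed sequence.

\begin{lmm}\label{lmm:small}
Assume that $A$ is reversible at $v$.
\begin{enumerate}[label=(\roman*)]
\item A triangle whose corners all have type $0$ has at most two long sides.
\item If $L=1$, then a quadrilateral has at most three long sides.
\end{enumerate}
\end{lmm}

\begin{proof}
By \eqref{eq:label-strip} and Lemma \ref{lmm:rigid}, long sides with equal entries have equal labels.

The three entries of a triangle are equal.
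If all its sides were long, they would have a common label $t$ with $t^3=1$.
This is impossible in a torsion-free group.

Now suppose that $L=1$ and that all sides of a quadrilateral are long.
If its entries are $(p,q,p,q)$ with $pq=2$, then $(t_1t_2)^2=1$.
Hence $t_1t_2=1$, and $p=q=0$, a contradiction.
Otherwise, some side has a label $t$ with entry $0$.
Then $tA(i)=A(-i)$ for $-2\leq i\leq1$, contradicting Lemma \ref{lmm:overlap}.
\end{proof}

\section{Estimating the curvature}\label{sec:curv}

By Proposition \ref{prop:scl}, the lower bound in Theorem \ref{thm:main} is a consequence of the following statement.

\begin{prop}\label{prop:bound}
Every admissible surface of degree $n$ satisfies $-\chi(\Sigma)\geq n/7$.
If $L\geq3$, it satisfies $-\chi(\Sigma)\geq n/6$.
\end{prop}

The proof occupies this section and is divided according to the value of $L$.

\subsection{Three or more crossings}

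If $L\geq3$, then every strip has length at most $L$ by \eqref{eq:strip}.
Every junction satisfies $k(J)\leq-6\kappa(J)$, so $\lambda(J)\leq-6L\kappa(J)$.
Summing and using \eqref{eq:sums} gives $n\leq-6\chi(\Sigma)$.

\subsection{Two crossings}

Let $L=2$, so that strips have length at most $3$.
By \eqref{eq:sums}, it suffices to prove that $\lambda(J)\leq-14\kappa(J)$ for each junction $J$.
If $J$ is not a triangle, then
\[
\lambda(J)\leq3k(J)\leq7k(J)-14\chi(J)=-14\kappa(J).
\]
It remains to prove that $\lambda(J)\leq7$ for a triangle $J$.

If $J$ has corners of both types, then two of its sides join corners of different types.
Hence $\lambda(J)\leq2+2+3$.

Otherwise, after renumbering the axis, all corners of $J$ have type $0$.
If no side of $J$ lies on a strip of length $3$, then $\lambda(J)\leq6$.
If one does, then the second bigon along that strip has two corners of type $0$, so $A$ is reversible at $v$.
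Lemma \ref{lmm:small}(i) now gives $\lambda(J)\leq3+3+1$.

\subsection{One crossing: charges}

For the rest of the section, $L=1$.
All corners have type $0$, so every side has a label.
Strips have length at most $2$.
If $\beta(J)$ denotes the number of long sides of $J$, then $\lambda(J)=k(J)+\beta(J)$.

Give each junction the \emph{charge}
\[
2\lambda(J)+14\kappa(J)=2\beta(J)-\bigl(5k(J)-14\chi(J)\bigr).
\]
By \eqref{eq:sums}, we have to show that the total charge is non-positive.
We call $5k(J)-14\chi(J)$ the \emph{capacity} of $J$.
For discs with $3,4,5,6$ sides, it equals $1,6,11,16$ respectively.
For all other junctions, it is at least $3k(J)$.

If there is no long side, all charges are negative.
Otherwise there is a bigon, so $A$ is reversible at $v$ and Lemma \ref{lmm:small} applies.
The only junctions of positive charge are then triangles with one or two long sides, which have charge $1$ or $3$ respectively.
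\emph{We may thus assume that some triangle has a long side.}

\subsection{One crossing: opposite entries}

Consider a side with label $t$, lifted as in \S\ref{sec:surf}.
The opposite side runs from the corner $t\widetilde\gamma_{-1}=tg^{-1}\widetilde\gamma_0$ to the corner $\widetilde\gamma_1=g\widetilde\gamma_0$.
Its label is therefore $t^*\coloneqq gt^{-1}g$.
Write $t=ug$.
Then $u$ inverts the edge $e_+$, and
\[
t^*=u^{-1}g=u^{-2}t.
\]
We define the \emph{opposite entry} of the side to be $a^*(t)\coloneqq a(t^*)$.
It vanishes on long sides, because both entries of a bigon are zero.
For $w\in G_{e_+}$ we have $(wt)^*=(u^{-1}w^{-1}u)t^*$, so
\begin{equation}\label{eq:affine}
a^*(wt)=a^*(t)-\tau(u^{-1}wu).
\end{equation}
Since $G_{e_+}$ is abelian of index two in the stabiliser of $e_+$, the element $u^{-1}wu$ does not depend on $t$.

\begin{claim}\label{cl:parity}
All entries are integers, and $a-a^*$ is odd on every side.
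\end{claim}

\begin{proof}
Triangles have entries $\pm1$, so $1\in r\Z$.
The maps $z\mapsto z+r$ and $z\mapsto-1/z$ generate a discrete group, so $r\geq1$ by Shimizu's lemma \cite{Shimizu}.
Hence $r=1$.

In the notation of \ref{T4}, we have $u=\xi^{2i+1}\zeta^j$ for some $i,j\in\Z$.
Thus
\[
a(t)-a^*(t)=\tau(u^2)=(2i+1)\,\tau(\xi^2).
\]
On a long side of a triangle, the left-hand side is $\pm1$.
Therefore $\tau(\xi^2)=\pm1$.
\end{proof}

In particular, long sides have odd entries.

\begin{claim}\label{cl:determined}
A label is determined by its entry and its opposite entry.
Consequently, the three sides of a triangle do not all have the same opposite entry, and the two sides of a bigon have different opposite entries.
\end{claim}

\begin{proof}
Suppose that $t$ and $wt$ have the same values of $a$ and $a^*$.
Then $w\in F_v$, and $u^{-1}wu\in F_v$ by \eqref{eq:affine}.
So $w\in F_{A(0)}\cap F_{A(1)}=1$.
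If either consequence failed, we would obtain a label with $t^3=1$ or $t^2=1$.
\end{proof}

\begin{claim}\label{cl:linear}
There are constants $\mu_0,\mu_1\in\Q$ such that, in every disc region with $k$ sides,
\begin{equation}\label{eq:linear}
\sum a^*=\mu_1\sum a+\mu_0k.
\end{equation}
\end{claim}

\begin{proof}
Let $H=\langle G_{e_+},s\rangle$, which contains all labels.
Since $r=1$, we have $H/F_v=\PSL_2(\Z)$.
The subgroup $F_v$ is central in $H$: it lies in the abelian group $G_{e_+}$, and $s$ commutes with its non-trivial element $s^2$.
As $H^2(\PSL_2(\Z);\Q)=0$, there is a homomorphism $\psi:H\to\Q$ that does not vanish on $F_v$.

The restrictions of $\tau$ and $\psi$ form a basis of $\Hom(G_{e_+},\Q)$.
By \eqref{eq:affine}, there are therefore constants such that $a^*=\mu_1a+\mu_2\psi+\mu_0$ on $\Lab$.
Summing over the sides of a disc gives the result, since $\sum\psi(t_j)=\psi(t_1\cdots t_k)=0$.
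\end{proof}

\subsection{One crossing: redistributing the charge}

We now move charge between junctions, so that every junction ends with non-positive charge.
Each transfer is received by a specified side.
The \emph{load} of a side is the amount that it receives, plus $2$ if the side is long.
The final charge of a junction is then its total load, minus the amount it sends, minus its capacity.

In each case below, sides with entry $0$ or $\pm1$ receive nothing.
In particular, triangles receive nothing.
The loads will satisfy the following condition:
\begin{equation}\label{eq:loads}
\text{the load is at most }3,\quad\text{at most }2\text{ if }|a|=1,\quad\text{and }0\text{ if }a=0.
\end{equation}
Call a disc \emph{special} if its entries are $\delta\cdot(1,2,1,2)$ or $\delta\cdot(1,2,2,1,3)$, for some sign $\delta$.

\begin{claim}\label{cl:generic}
If \eqref{eq:loads} holds, then every junction that is neither a triangle nor special has non-positive final charge.
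\end{claim}

\begin{proof}
This is clear when the capacity is at least $3k(J)$.
For the remaining discs we use Lemma \ref{lmm:closed}.
A hexagon has two entries with $|a|\leq1$, so its total load is at most $16$.
A non-special pentagon has entries $(p,0,\varepsilon-p,\varepsilon,\varepsilon)$, so its total load is at most $10$.
A non-special quadrilateral has two zero entries, so its total load is at most $6$.
\end{proof}

It remains to choose the transfers, and to check \eqref{eq:loads}, the triangles and the special discs.
To send charge \emph{across} a side means to send it to the opposite side.
We only do so when the opposite entry is non-zero, so the recipient is always a junction.

When $\mu_0=0$, we set $m\coloneqq3\mu_1$.
By \eqref{eq:linear}, the opposite entries of a triangle with entries $\varepsilon$ then add up to $\varepsilon m$.
They are even by Claim \ref{cl:parity}, so $m$ is an even integer.

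\medskip
\noindent\textbf{Case 1: $\mu_0\neq0$.}
The entries at the two ends of a strip of length $2$ are the opposite entries of its bigon.
They are odd and distinct, and their sum is $2\mu_0\neq0$.
So if one of them is $\pm1$, the other has absolute value at least $3$.

For each of its long sides, a triangle sends $1$ to the other end of the strip.
A triangle with two long sides also sends $1$ across its third side, whose opposite entry is even and non-zero by Claims \ref{cl:parity} and \ref{cl:determined}.
Every triangle ends with non-positive charge.

Condition \eqref{eq:loads} holds, and sides with even entries have load at most $1$.
A special quadrilateral therefore has total load at most $6$, and a special pentagon at most $9$.

\medskip
\noindent\textbf{Case 2: $\mu_0=0$ and $|m|\neq2$.}
Each triangle of positive charge sends all of its charge across one side with $a^*\neq0$.
Such a side exists by Claim \ref{cl:determined}.
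The recipients have non-zero even entries, so \eqref{eq:loads} holds.

If a triangle sends $3$, then it has two long sides, and its third side has $|a^*|=|m|$.
This number is even, non-zero and different from $2$.
Hence sides with entry $\pm2$ have load at most $1$.
A special quadrilateral has total load at most $6$, and a special pentagon at most $8$.

\medskip
\noindent\textbf{Case 3: $\mu_0=0$ and $m=2\eta$, with $\eta=\pm1$.}
On the sides of a special disc of sign $\delta$, put $b\coloneqq\eta\delta a^*$.
By \eqref{eq:linear},
\begin{equation}\label{eq:b}
\sum b=4\ \text{ for a special quadrilateral},\qquad\sum b=6\ \text{ for a special pentagon}.
\end{equation}
We make the following transfers.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Every junction sends $3$ across each of its sides with $(a,a^*)=(\varepsilon,2\eta\varepsilon)$ for some $\varepsilon=\pm1$.
\item\label{R2} A triangle with exactly one long side, and with some side satisfying $|a^*|\geq4$, sends $1$ across one such side.
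\item\label{R3} A special quadrilateral with two long sides and a side satisfying $b=3$ sends $1$ across that side.
\end{enumerate}

The recipients under these three rules have entries $\pm2$, entries of absolute value at least $4$, and entries $\pm3$ respectively.
None of them is long.
So \eqref{eq:loads} holds.

Consider a triangle with entries $\varepsilon$.
If it has two long sides, then its third opposite entry is $2\eta\varepsilon$, and \ref{R1} removes its charge.
If it has one long side, then its other two opposite entries are even and add up to $2\eta\varepsilon$.
Either they are $0$ and $2\eta\varepsilon$, and \ref{R1} applies, or one of them has absolute value at least $4$, and \ref{R2} applies.

In a special disc, a side with entry $2\delta$ receives $3$ if $b=1$, and nothing otherwise.
A side with entry $\delta$ sends $3$ if $b=2$.

A special pentagon has total load at most $12$.
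Equality would require all three odd sides to be long and both even sides to receive $3$.
This would give $\sum b=2$, contradicting \eqref{eq:b}.
So its total load is at most $11$.

Finally, consider a special quadrilateral.
\begin{itemize}
\item If neither even side receives anything, its total load is at most $4$.
\item If exactly one does, its total load is at most $5$, unless both odd sides are long.
In that case the total load is $7$, and the remaining side has $b=3$ by \eqref{eq:b}.
So \ref{R3} removes $1$.
\item If both do, then the values of $b$ on the odd sides add up to $2$.
If neither odd side is long, the total load is $6$.
If one is long, the other has $b=2$, so the total load is $8$ and \ref{R1} removes $3$.
\end{itemize}
In all cases the final charge is non-positive.
This completes the proof of Proposition \ref{prop:bound}.\qed

\section{Sharpness}\label{sec:sharp}

Take two trefoil exteriors, with fundamental groups
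\[
\langle x,x'\mid x^2=x'^3\rangle\qquad\text{and}\qquad\langle y,y'\mid y^2=y'^3\rangle.
\]
Their peripheral subgroups have bases $(x^{-1}x',x^2)$ and $(y^{-1}y',y^2)$, each consisting of a meridian and a fibre.
Glue them so that the meridian of each is the fibre of the other:
\[
x^{-1}x'=y^2,\qquad y^{-1}y'=x^2.
\]
The result $M_0$ is one of the graph manifolds studied by Motegi \cite{Motegi}.
The two fibres are independent, so the gluing torus is the JSJ torus of $M_0$.
Also $M_0$ is not finitely covered by a torus bundle, since $\pi_1M_0$ has non-abelian free subgroups.
Neither $x$ nor $y$ is peripheral, so $g\coloneqq xy$ is not conjugate into either piece.

\begin{prop}\label{prop:example}
In $\pi_1M_0$, we have $\scl(g)=\frac1{14}$.
\end{prop}

\begin{proof}
Put $p=x^2$, $q=y^2$ and $w=pq^{-1}$.
The elements $p$ and $q$ commute, and
\[
(xq)^3=p,\qquad(yp)^3=q.
\]
The second relation reads $ypypy=w^{-1}$, so
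\begin{equation}\label{eq:ex}
p^{-1}y^{-1}p^{-1}=ywy.
\end{equation}
The first relation reads $xqxqx\,w^{-1}=1$.
Substituting $q=yx\,p^{-1}xy$ for both displayed occurrences of $q$ gives
\[
(xyx)\,p^{-1}(xyxyx)\,p^{-1}(xyx)\,w^{-1}=1.
\]
Now $xyx=g^2y^{-1}$ and $xyxyx=g^3y^{-1}$.
By \eqref{eq:ex}, we have $p^{-1}g^3y^{-1}p^{-1}=(p^{-1}g^3p)\,ywy$.
Hence
\[
g^2\cdot(py)^{-1}g^3(py)\cdot(wy)g^2(wy)^{-1}=1.
\]
This relation defines a map from a pair of pants to $M_0$, which is an admissible surface of degree $7$ and Euler characteristic $-1$.
Thus $\scl(g)\leq\frac1{14}$.
The reverse inequality follows from Proposition \ref{prop:bound}.
\end{proof}

Propositions \ref{prop:bound} and \ref{prop:example} together prove Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
The group $\pi_1M$ is the free product of the groups of the prime summands of $M$.
By \cite[Theorem 6.9]{CFL}, an element of a free product that is not conjugate into a factor either is conjugate to its inverse, and so has zero $\scl$, or has $\scl\geq\frac1{12}$.
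So if $0<\scl(g)<\frac1{14}$, then $g$ is conjugate into the group of a prime summand $M'$.

This subgroup is a retract of $\pi_1M$, so $\scl(g)$ can be computed in $\pi_1M'$.
Since this value is positive and finite, $\pi_1M'$ is not virtually solvable.
Hence $M'$ is irreducible and is not finitely covered by a torus bundle, and Theorem \ref{thm:main} applies.
The last assertion follows from Proposition \ref{prop:example}.
\end{proof}

\end{document}
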